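\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcH}{\mathcal{H}}

\title[BG inequalities on CY double/triple solids]
{A short proof of the stronger Bogomolov--Gieseker inequality
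on Calabi--Yau double/triple solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Koseki's stronger Bogomolov--Gieseker (BG)
inequality on the Calabi--Yau hypersurfaces in $\bP(1,1,1,1,2)$ and
$\bP(1,1,1,1,4)$. We first prove the inequality on $\bP^3$, and then
apply it to the Harder--Narasimhan factors of a direct image.
No Clifford type bound and no wall-crossing is needed.

The resulting bound is sharper than Koseki's. As a consequence, his
inequality for the third Chern character holds without its correction
term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Results}
The construction of Bridgeland stability conditions on a threefold in
\cite{BMT,BMS} rests on a conjectural inequality for $\ch_3$ of
tilt-semistable objects. For the quintic, Li \cite{Li19} derived such an
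inequality from an improvement of the classical Bogomolov--Gieseker (BG)
inequality for sheaves; the latter was sharpened by Xu \cite{Xu}.
Koseki \cite{Kos} carried out Li's program for the \emph{double} and
\emph{triple cover CY3s}, that is, the smooth Calabi--Yau hypersurfaces
\[
X_8\subset\bP(1,1,1,1,4),\qquad X_6\subset\bP(1,1,1,1,2).
\]
His main theorem \cite[Theorem 1.1]{Kos} says that a slope stable sheaf
of slope $\mu\in[-1,1]$ satisfies $H\ch_2/H^3\ch_0\le\Xi(|\mu|)$, where
$H$ is the class of $\mcO(1)$ and
\[
\Xi(t)=\begin{cases}
t^2-t&(0\le t\le 1/4)\\
3t/4-3/8&(1/4\le t\le 1/2)\\
t/4-1/8&(1/2\le t\le 3/4)\\
t^2-1/2&(3/4\le t\le 1).
\end{cases}
\]

The qualitative consequences of this theorem are now known in great
generality. Feyzbakhsh, Koseki, Liu and Rekuski \cite{FKLR} obtained the
$\ch_3$ inequality, with some correction term $\Gamma$, on many
Calabi--Yau threefolds from a bound near slope zero. Li \cite{Li26}
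constructed stability conditions on all smooth projective varieties, and
Li, Liu, Perry and Zhao \cite{LLPZ} proved the corrected $\ch_3$
inequality in general. These results do not give the function $\Xi$, and
we do not use them.

Our purpose is to prove Koseki's theorem by a short argument with
coherent sheaves, which treats the two threefolds together. It gives the
following sharper statement. Tilt stability, which appears in it, is
recalled in Section \ref{sec:tilt}.

\begin{thm}[Theorem \ref{thm:X}, Corollary \ref{cor:tilt}]\label{thm:main}
Let $X$ be a double or triple cover CY3. Let $E$ be a slope semistable
torsion free sheaf, or a $\nu_{0,\alpha}$-semistable object of non-zero
rank for some $\alpha>0$. If the slope $\mu$ of $E$ lies in $[-1,1]$,
then
\[
\frac{H\ch_2(E)}{H^3\ch_0(E)}\le\Theta(|\mu|)\le\Xi(|\mu|),
\]
where
\[
\Theta(t):=\begin{cases}
t^2-t&(0\le t\le 1-1/\sqrt2)\\
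t-1/2&(1-1/\sqrt2\le t\le 1/3)\\
-t/2&(1/3\le t\le 1/2)\\
3t/2-1&(1/2\le t\le 2/3)\\
0&(2/3\le t\le 1/\sqrt2)\\
t^2-1/2&(1/\sqrt2\le t\le 1).
\end{cases}
\]
\end{thm}

The bound $\Theta$ is attained at $t=1/3,1/2,2/3$
(Remark \ref{rmk:sharp}). In \cite[Theorem 1.2]{Kos}, the $\ch_3$
inequality is proved with $\Gamma=\frac13H^2$ on $X_8$ and
$\Gamma=\frac29H^2$ on $X_6$, and the first open problem of that paper
is to take $\Gamma=0$. The passage from $\Xi$ to $\Theta$ is enough for
this.

\begin{thm}[Section \ref{sec:BMT}]\label{thm:main2}
Let $X$ be a double or triple cover CY3, and suppose that
\begin{equation}\label{eq:region}
\alpha>\tfrac12\beta^2+\tfrac12(\beta-\lfloor\beta\rfloor)
(\lfloor\beta\rfloor+1-\beta).
\end{equation}
Write $v_i^\beta:=H^{3-i}\ch_i^\beta(E)/H^3$. Then every
$\nu_{\beta,\alpha}$-semistable object $E$ satisfies
\[
Q_{\alpha,\beta}(E):=(2\alpha-\beta^2)
\bigl((v_1^\beta)^2-2v_0^\beta v_2^\beta\bigr)
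+4(v_2^\beta)^2-6v_1^\beta v_3^\beta\ \ge\ 0.
\]
\end{thm}

This implies \cite[Theorem 1.2]{Kos} (Remark \ref{rmk:Gamma}). Through
the construction of \cite{BMS}, it also gives a family of stability
conditions containing that of \cite[Theorem 1.3]{Kos}
(Corollary \ref{cor:stab}).

\subsection{Strategy of the proof}
The proof in \cite{Kos} restricts a sheaf to a surface of general type,
and then to a curve of genus $25$ or $49$. Sections of stable bundles on
the curve are estimated by wall-crossing on a quadric surface, with a
separate case analysis for each threefold. We use the covering map
$\pi\colon X\to\bP^3$ instead.

Write the desired inequality as $\delta(E)\ge g(\mu(E))$, where $\delta$
is the normalized discriminant and $g$ is a function on $\bR/\bZ$. This
function is $1$-Lipschitz for a certain metric $\rho$. So if $E$ violates
the inequality, then so does any semistable sheaf $F$ with
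\begin{equation}\label{eq:move}
\delta(F)\le\delta(E)-\rho\bigl(\mu(E),\mu(F)\bigr).
\end{equation}
We produce such a sheaf $F$ in two situations.
\begin{enumerate}
\item If $E$ lives on $X$, then some Harder--Narasimhan (HN) factor of
$\pi_*E$ satisfies \eqref{eq:move}. Hence it suffices to work on $\bP^3$.
\item If $E$ is stable on $\bP^3$ but its restriction to a quadric is
not, then some HN factor of an elementary modification of $E$ satisfies
\eqref{eq:move} and has smaller discriminant. Hence a minimal
counterexample stays stable on $\bP^1\times\bP^1$, where Riemann--Roch
excludes it.
\end{enumerate}

Step (1) is the main point, and it replaces all of the Brill--Noether
theory. Koseki used a projection to projective space in
\cite[Section 5]{Kosp}, for a different BG inequality on hypersurfaces in
positive characteristic. Step (2) adapts known ideas. Elementary
modifications are used in this way in the restriction theorems of
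Bogomolov and Langer \cite[Section 5]{Lan}. The restriction of a minimal
counterexample to a member of $|2H|$ is carried out with tilt stability
in \cite{Li19,Kos}, following Feyzbakhsh \cite{Fey}. Wang
\cite[Appendix B]{Wan} runs a similar induction with hyperplane sections
of $X_{10}\subset\bP(1,1,1,2,5)$. Appendices C and D of \cite{Wan}
concern bounds for the octic and a projection test for the quintic and
the sextic. We have not been able to compare them with step (1), and
there may be some overlap.

The deduction of Theorem \ref{thm:main2} follows the plan of
\cite[Section 3]{Li19}. We give it in full, since the bound $\Theta$
makes it brief.

\subsection{Open problems}
\begin{enumerate}
\item Our argument for Theorem \ref{thm:main2} needs \eqref{eq:region}.
Does the inequality hold for all $\alpha>\frac12\beta^2$?
\item Step (1) applies to hypersurfaces in the total space of
$\mcO_{\bP^3}(k)$ with $k\ge2$. The quintic corresponds to $k=1$, where
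Lemma \ref{lem:g}(2) fails. Can the bounds of \cite{Li19,Xu} be recovered
from direct images?
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes notation and lists the standard results we
use. Section \ref{sec:P3} treats $\bP^3$, and Section \ref{sec:X}
completes the proof of Theorem \ref{thm:main}. Sections \ref{sec:BMT} and
\ref{sec:stab} contain the applications to $\ch_3$ and to stability
conditions.

\begin{NaC}
The ground field is $\bC$.
\begin{itemize}
\item A (semi)stable sheaf is a non-zero torsion free slope (semi)stable
sheaf.
\item $\ch^\beta:=e^{-\beta H}\ch$ and $\hom:=\dim\Hom$.
\item For $x\in\bR$, we put $x_+:=\max\{x,0\}$, and $\|x\|$ is the
distance from $x$ to $\bZ$.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:prelim}

\subsection{Slope stability}
For an object $E$ of non-zero rank on a smooth polarized variety $(Y,H)$
of dimension $n\ge2$, put
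\[
\mu(E):=\frac{H^{n-1}\ch_1(E)}{H^n\ch_0(E)},\qquad
\xi(E):=\frac{H^{n-2}\ch_2(E)}{H^n\ch_0(E)},\qquad
\delta(E):=\frac{\mu(E)^2}{2}-\xi(E).
\]
Twisting by $\mcO(H)$ does not change $\delta$. For a filtration with
torsion free factors, $(\mu,\xi)$ is the average of its values on the
factors, weighted by rank. We use two classical theorems.
\begin{itemize}
\item[(S1)] A semistable sheaf has $\delta\ge0$
(\cite[Theorem 7.3.1]{HL} and the Hodge index theorem).
\item[(S2)] Let $q\colon Y'\to Y$ be a finite surjective morphism of
normal projective varieties, and polarize $Y'$ by $q^*H$. Then $q^*$
preserves $\mu$ and semistability \cite[Lemma 3.2.2]{HL}. Here sheaves
are considered up to subsets of codimension two.
\end{itemize}

\subsection{A Lipschitz function}
Put $\varphi(s):=s-s^2/2$ and
\[
\rho(t,x):=\varphi(\|t-x\|).
\]
The function $\varphi$ is increasing on $[0,1]$, and
$\varphi(s+s')=\varphi(s)+\varphi(s')-ss'$. Hence $\rho$ is a metric on
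$\bR/\bZ$. Define
\begin{equation}\label{eq:g}
g(x):=\min\left\{s-\frac{s^2}2,\
\max\left\{\frac{(1-s)^2}2,\ \frac{s(1+s)}2\right\}\right\},
\qquad s:=\|x\|.
\end{equation}

\begin{lem}\label{lem:g}
Let $t,x\in\bR$.
\begin{enumerate}
\item We have $g(x)+\rho(t,x)\ge g(t)$.
\item If $k\ge2$ is an integer and $u\in[0,k]$ is congruent to $t-x$
modulo $\bZ$, then $\frac12u(k-u)\ge\rho(t,x)$.
\item If $|t|\le1$, then $t^2/2-g(t)=\Theta(|t|)\le\Xi(|t|)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The three functions in \eqref{eq:g} are $\rho(x,0)$,
$\frac12-\rho(x,0)$ and $\frac38-\rho(x,\frac12)$. They are $1$-Lipschitz
for $\rho$, and this property passes to maxima and minima.

(2) The number $s=\|u\|$ is at most $\min\{u,k-u\}$, so
$u(k-u)\ge s(k-s)\ge s(2-s)$.

(3) The function $g$ equals the first, second and third expression in
\eqref{eq:g} for $s$ in $[0,1-1/\sqrt2]$, $[1-1/\sqrt2,1/3]$ and
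$[1/3,1/2]$, respectively. This gives the equality. The functions
$\Theta$ and $\Xi$ agree outside $[1/4,3/4]$. On $[1/4,1/2]$ we have
$\Theta\le\max\{t^2-t,t-\frac12\}$, and on $[1/2,3/4]$ we have
$\Theta\le\max\{0,t^2-\frac12\}$. In both cases the right hand side is
convex and agrees with the affine function $\Xi$ at the end points.
\end{proof}

\subsection{Double and triple cover CY3s}
Let $(d,k)=(2,4)$ or $(3,2)$. The complement of the singular point of
$\bP(1,1,1,1,k)$ is the total space of $\mcO_{\bP^3}(k)$. Denote its
fibre coordinate by $w$. Our threefold $X$ is any smooth hypersurface in
this total space with an equation
\[
P(w)=w^d+p_1w^{d-1}+\dots+p_d=0,\qquad p_j\in H^0(\bP^3,\mcO(jk)).
\]
The projection $\pi\colon X\to\bP^3$ is finite of degree $d$. We write
$H$ for the hyperplane class and for its pull-back, so that $H^3=d$ on
$X$.

In $K$-theory we have $T_X-\pi^*T_{\bP^3}=\mcO_X(k)-\mcO_X(dk)$. The Todd
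class of this difference is
\[
\frac{kH}{1-e^{-kH}}\cdot\frac{1-e^{-dkH}}{dkH}
=\frac1d\sum_{j=0}^{d-1}e^{-jkH}.
\]
Thus the Grothendieck--Riemann--Roch theorem reads
\begin{equation}\label{eq:grr}
\ch(\pi_*E)=\frac1d\sum_{j=0}^{d-1}\pi_*\ch\bigl(E(-jk)\bigr).
\end{equation}

\subsection{Tilt stability}\label{sec:tilt}
This subsection is not needed for the inequality for sheaves. For
$E\in D^b(X)$, put
\[
v_i^\beta(E):=H^{3-i}\ch_i^\beta(E)/d,\qquad v_i:=v_i^0,\qquad
\Delta:=(v_1^\beta)^2-2v_0^\beta v_2^\beta .
\]
The number $\Delta(E)$ is independent of $\beta$ and lies in $d^{-2}\bZ$.

The abelian category $\Coh^\beta(X)\subset D^b(X)$ is generated under
extensions by torsion sheaves, semistable sheaves of slope $>\beta$, and
shifts $G[1]$ of semistable sheaves of slope $\le\beta$. It is the heart
of a bounded t-structure, and $v_1^\beta\ge0$ on it. For
$\alpha>\frac12\beta^2$, set
\[
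\nu_{\beta,\alpha}:=(v_2-\alpha v_0)/v_1^\beta,
\]
with value $+\infty$ if $v_1^\beta=0$. An object $E\in\Coh^\beta(X)$ is
\emph{$\nu_{\beta,\alpha}$-semistable} if
$\nu_{\beta,\alpha}(F)\le\nu_{\beta,\alpha}(E/F)$ for all
$0\ne F\subsetneq E$. If moreover $v_1^\beta(E)>0$, then its non-zero
subobjects have $v_1^\beta>0$ and slope at most $\nu_{\beta,\alpha}(E)$,
and its non-zero quotients have slope at least $\nu_{\beta,\alpha}(E)$.

We use the following standard facts
\cite[Theorem 3.5, Corollary 3.10, Appendix B]{BMS}.
\begin{itemize}
\item[(T1)] A $\nu_{\beta,\alpha}$-semistable object has $\Delta\ge0$.
\item[(T2)] Let $I$ be a segment in $\{\alpha>\frac12\beta^2\}$ along
which $v_1^\beta(E)>0$. Suppose that $E$ is semistable at one end of $I$
but not at the other. Then at some point of $I$, the object $E$ has a
finite filtration whose factors $E_i$ are semistable, have the same slope
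$\nu_{\beta,\alpha}$ as $E$, and satisfy $\Delta(E_i)<\Delta(E)$.
\end{itemize}

\section{The inequality on projective space}\label{sec:P3}

In this section we prove the following.

\begin{prop}\label{prop:P3}
Every semistable sheaf $G$ on $\bP^3$ satisfies $\delta(G)\ge g(\mu(G))$.
\end{prop}

We begin with a classical estimate on a smooth quadric
$S\cong\bP^1\times\bP^1$, polarized by $H=c_1(\mcO_S(1,1))$;
compare \cite{Rud}.

\begin{lem}\label{lem:quadric}
Let $F$ be a stable vector bundle on $S$ of rank $r\ge2$ with
$c_1(F)=rtH$. Then $\delta(F)\ge g(t)$.
\end{lem}

\begin{proof}
After twisting and dualizing, we may assume $0\le t\le1/2$. The bundle
$F(m,n)$ is stable of rank $\ge2$ and slope $t+(m+n)/2$. If this slope
lies in $[-2,0]$, then $H^0$ and $H^2$ of $F(m,n)$ vanish, by stability
and Serre duality. In that case Riemann--Roch gives
\[
0\ge\chi(F(m,n))/r=(t+m+1)(t+n+1)-2\delta(F).
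\]
The choices $(m,n)=(-2,-2)$ and $(-1,0)$ give $2\delta(F)\ge(1-t)^2$ and
$2\delta(F)\ge t(1+t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:P3}]
Suppose that there is a counterexample, of rank $r_0$ say. A semistable
sheaf of rank $r$ has $2r^2\delta\in\bZ_{\ge0}$ by (S1). So we can choose
$G$ with the least $\delta$ among the counterexamples of rank at most
$r_0$. Passing to a suitable Jordan--H\"older factor, and then to its
double dual, preserves the slope and does not increase $\delta$. Hence we
may assume that $G$ is stable and reflexive. Let $r$ be its rank and $t$
its slope. Since $g$ vanishes on $\bZ$, we have $t\notin\bZ$, and so
$r\ge2$.

Take a smooth quadric $\iota\colon S\hookrightarrow\bP^3$ avoiding the
finitely many points where $G$ is not locally free. The bundle $G|_S$ has
the same $\mu$ and $\delta$ as $G$, so it is not stable by Lemma
\ref{lem:quadric}. Thus it has a torsion free quotient $B$ with
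$\mu(B)\le t$ and of rank $hr$, where $0<h<1$. Put
\[
G':=\ker(G\to\iota_*B),\qquad\text{so that}\quad
G(-2)\subset G'\subset G.
\]
We have $\ch_1(\iota_*B)=2hrH$ and $H\ch_2(\iota_*B)=2hr(\mu(B)-1)$.
Therefore
\[
\mu(G')=t-2h,\qquad \xi(G')\ge\xi(G)-2h(t-1).
\]
In other words, $\xi(G')\ge\ell(\mu(G'))$ for the affine function
$\ell(x):=\xi(G)+(t-1)(x-t)$. By averaging, some HN factor $F$ of $G'$
satisfies $\xi(F)\ge\ell(x)$, where $x:=\mu(F)$.

We claim that $t-2<x<t$. If $G'$ is semistable, then $x=t-2h$. Otherwise,
the first HN factor of $G'$ is a subsheaf of $G$ of rank $<r$, so its
slope is $<t$. The last HN factor also has rank $<r$, and it contains a
quotient of $G(-2)$ as a subsheaf of full rank, so its slope is $>t-2$.
This proves the claim.

Now $u:=t-x$ lies in $(0,2)$, and
\[
\delta(F)\le\frac{x^2}2-\ell(x)=\delta(G)-\frac{u(2-u)}2<\delta(G).
\]
By Lemma \ref{lem:g}(2) and (1), we also have
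$\delta(F)<g(t)-\rho(t,x)\le g(x)$. So $F$ is a counterexample of rank at
most $r_0$, contrary to the choice of $G$.
\end{proof}

\section{Stronger BG inequality}\label{sec:X}

\subsection{Semistable sheaves}
By Lemma \ref{lem:g}(3), the next theorem contains Theorem \ref{thm:main}
for sheaves.

\begin{thm}\label{thm:X}
Every semistable sheaf $E$ on a double or triple cover CY3 satisfies
$\delta(E)\ge g(\mu(E))$.
\end{thm}

Let $E$ have rank $r$ and slope $t$, and put $t_j:=t-jk$ for $0\le j<d$.
The sheaf $V:=\pi_*E$ is torsion free. Let $V_i$ be its HN factors, of
ranks $r_i$ and slopes $x_i$. Formula \eqref{eq:grr} gives
\begin{gather}
\sum_ir_i=dr,\qquad\sum_ir_ix_i=r\sum_jt_j,\label{eq:ch01}\\
\sum_ir_i\,\xi(V_i)=r\sum_j\frac{t_j^2}2-dr\,\delta(E).\label{eq:ch2}
\end{gather}
The following lemma says that the $x_i$ are no more spread out than
the $t_j$.

\begin{lem}\label{lem:spread}
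For every $c\in\bR$, we have $\sum_ir_i(x_i-c)_+\le r\sum_j(t_j-c)_+$.
\end{lem}

\begin{proof}
Let $W\subset V$ be the step of the HN filtration formed by the factors
of slope $>c$. We may assume $W\ne0$. The left hand side is then
$\rk(W)(\mu(W)-c)$.

Let $f\colon Y\to\bP^3$ be the normalization of $\bP^3$ in a Galois
closure of $\bC(X)/\bC(\bP^3)$. The $d$ embeddings of $\bC(X)$ give
finite surjective morphisms $q_0,\dots,q_{d-1}\colon Y\to X$ over
$\bP^3$. Over $Y$ we have $P(w)=\prod_j(w-w_j)$, where $w_j:=q_j^*w$.

Slopes and semistability are not affected by removing a subset of
codimension two from $\bP^3$. So we may work over an open set above which
$E$ is locally free and $W$ is a subbundle of $V$. Then $M:=f^*V$ is
locally free of rank $r$ over the algebra $f^*\pi_*\mcO_X$, which is
locally $\mcO_Y[w]/(P)$. Consider the filtration
\[
M=M_0\supset M_1\supset\dots\supset M_d=0,\qquad
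M_j:=(w-w_0)\cdots(w-w_{j-1})M.
\]
The polynomial $(w-w_0)\cdots(w-w_{j-1})$ is monic and takes values in
$f^*\mcO(jk)$. Multiplication by it therefore induces an isomorphism
\[
q_j^*E(-jk)=\bigl(M/(w-w_j)M\bigr)(-jk)\xrightarrow{\ \sim\ }M_j/M_{j+1}.
\]
By (S2), $M_j/M_{j+1}$ is semistable of rank $r$ and slope $t_j$. Hence
the non-zero factors $W_j\subset M_j/M_{j+1}$ of the induced filtration
of $f^*W$ have rank at most $r$ and slope at most $t_j$. We obtain
\[
\rk(W)(\mu(W)-c)=\sum_{W_j\ne0}\rk(W_j)(\mu(W_j)-c)
\le r\sum_j(t_j-c)_+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
Let $\psi$ be the piecewise linear interpolation of $x^2/2$ at the points
of $t+k\bZ$. On any bounded interval, $\psi$ is the sum of an affine
function and finitely many functions $k(x-c)_+$. So \eqref{eq:ch01} and
Lemma \ref{lem:spread} give
\[
\sum_ir_i\psi(x_i)\le r\sum_j\psi(t_j)=r\sum_j\frac{t_j^2}2 .
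\]
On the other hand, $\psi(x)=\frac12x^2+\frac12u(k-u)$, where $u\in[0,k)$
is congruent to $t-x$ modulo $k$. Hence $\psi(x)\ge\frac12x^2+\rho(t,x)$
by Lemma \ref{lem:g}(2). Combining these with \eqref{eq:ch2}, we get
\[
dr\,\delta(E)\ge\sum_ir_i\bigl(\psi(x_i)-\xi(V_i)\bigr)
\ge\sum_ir_i\bigl(\delta(V_i)+\rho(t,x_i)\bigr).
\]
Finally, $\delta(V_i)+\rho(t,x_i)\ge g(x_i)+\rho(t,x_i)\ge g(t)$ by
Proposition \ref{prop:P3} and Lemma \ref{lem:g}(1). Since
$\sum_ir_i=dr$, this proves $\delta(E)\ge g(t)$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The proof works for all $d\ge1$ and $k\ge2$; the Calabi--Yau condition
plays no role. Equality holds for the pull-backs of $T_{\bP^3}(-1)$, of
the cokernel of a general map $\mcO(-1)\to\mcO^{\oplus3}$, and of
$\Omega_{\bP^3}(2)$. These are semistable by (S2), and have
$(\mu,\xi)=(\frac13,-\frac16)$, $(\frac12,-\frac14)$ and $(\frac23,0)$.
\end{rmk}

\subsection{Tilt-semistable objects}
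We pass from complexes to sheaves by a standard observation
(cf.\ \cite[Section 2.2]{LLPZ}).

\begin{lem}\label{lem:extract}
Let $E\in\Coh^0(X)$.
\begin{enumerate}
\item If $v_0(E)>0$, then $E$ has a quotient $G$ in $\Coh^0(X)$ which is
a semistable sheaf with $0<\mu(G)\le\mu(E)$.
\item If $v_0(E)<0$, then $E$ has a subobject $G[1]$ in $\Coh^0(X)$,
where $G$ is a semistable sheaf with $\mu(E)\le\mu(G)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the exact sequence $0\to\mcH^{-1}(E)[1]\to E\to\mcH^0(E)\to0$, both
outer terms have $0\le v_1\le v_1(E)$. In case (1), the sheaf $\mcH^0(E)$
has rank at least $v_0(E)$, and we take the last HN factor of its torsion
free quotient. In case (2), the sheaf $\mcH^{-1}(E)$ has rank at least
$|v_0(E)|$, and we take its first HN factor.
\end{proof}

\begin{cor}\label{cor:tilt}
Let $E$ be $\nu_{0,\alpha}$-semistable of non-zero rank, with
$t:=|\mu(E)|\le1$. Then $\xi(E)\le\Theta(t)$.
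\end{cor}

\begin{proof}
If $t=0$, this is (T1). Otherwise take $G$ as in Lemma \ref{lem:extract},
and put $t':=|\mu(G)|\le t$. For either sign of $v_0(E)$, the
semistability of $E$ gives $t'>0$ and
$(\xi(E)-\alpha)/t\le(\xi(G)-\alpha)/t'$. Hence
\[
\frac{\xi(E)}t\le\frac{\xi(G)}{t'}\le\frac{\Theta(t')}{t'}
\le\frac{\Theta(t)}t .
\]
The last step holds because $\Theta(t)/t$ is continuous on $(0,1]$ and
non-decreasing on each of the six intervals in the definition of
$\Theta$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{BG type inequality conjecture}\label{sec:BMT}

In this section we prove Theorem \ref{thm:main2}. As in
\cite[Section 3]{Li19}, we bound $\chi(E)$ at $(\beta,\alpha)=(0,0)$ by
means of universal extensions, and then reduce to that point.

\subsection{The inequality at the origin}
Put $\lambda(\nu):=\frac32+\nu$ for $-\frac12\le\nu<\frac12$, and
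$\lambda(\frac12):=3$. Theorem \ref{thm:main} enters only through the
next lemma.

\begin{lem}\label{lem:lambda}
Let $|\nu|\le\frac12$, and let $G$ be a semistable sheaf on $X$ with
$t:=|\mu(G)|>0$ and $\xi(G)\ge-\nu t$. Then $1/t\le\lambda(\nu)$.
\end{lem}

\begin{proof}
Since $\lambda\ge1$, we may assume $t\le1$, so that $\Theta(t)\ge-\nu t$.
If $\nu=\frac12$, this forces $t\ge\frac13$. If $\nu<\frac12$, it forces
$t>\frac12$. On $[\frac12,1]$ we have $\Theta(t)\le\frac32t-1$, and hence
$1\le(\frac32+\nu)t$.
\end{proof}

\begin{lem}\label{lem:simple}
The object $\mcO_X[1]$ is simple in $\Coh^0(X)$.
\end{lem}

\begin{proof}
An exact sequence $0\to F\to\mcO_X[1]\to C\to0$ gives $\mcH^0(C)=0$ and
\[
0\to\mcH^{-1}(F)\to\mcO_X\to\mcH^{-1}(C)\to\mcH^0(F)\to0 .
\]
Here $\mcH^{-1}(C)$ is torsion free, and $\mcH^0(F)$ is supported in
codimension $\ge2$ because $v_1(F)=0$. So either $\mcH^{-1}(C)=0$, or
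$\mcO_X\to\mcH^{-1}(C)$ is injective. In the latter case this map is an
isomorphism, as $\mcO_X$ is reflexive. Thus $C=0$ or $F=0$.
\end{proof}

\begin{prop}\label{prop:origin}
Let $E$ be $\nu_{0,\alpha}$-semistable for all small $\alpha>0$. If
$v_1(E)>0$ and $2|v_2(E)|\le v_1(E)$, then $Q_{0,0}(E)\ge0$.
\end{prop}

\begin{proof}
Write $v_i:=v_i(E)$ and $\nu:=v_2/v_1$. Letting $\alpha\to0$, we see that
every non-zero subobject $F\subset E$ satisfies
\begin{equation}\label{eq:sub}
v_1(F)>0,\qquad v_2(F)\le\nu\,v_1(F).
\end{equation}
Put $h:=\hom(\mcO_X,E)$ and $h':=\hom(E,\mcO_X[1])$. We claim that
\begin{equation}\label{eq:homs}
h-v_0\le\lambda(\nu)v_1,\qquad h'+v_0\le\lambda(-\nu)v_1 .
\end{equation}

For the first inequality, we may assume $h>v_0$. Form the universal
extension
\[
0\to E\to\widetilde E\to\Hom(\mcO_X,E)\otimes\mcO_X[1]\to0 .
\]
Lemma \ref{lem:simple} and \eqref{eq:sub} give $\Hom(\mcO_X[1],E)=0$, so
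$\Hom(\mcO_X[1],\widetilde E)=0$ by universality. Let
$0\ne F\subset\widetilde E$. By Lemma \ref{lem:simple}, $F/(F\cap E)$ is
a direct sum of copies of $\mcO_X[1]$. Hence $F\cap E$ is non-zero and
has the same $v_1$ and $v_2$ as $F$, so \eqref{eq:sub} holds for $F$.
Apply this to the subobject $G[1]\subset\widetilde E$ of Lemma
\ref{lem:extract}(2). With $t:=-\mu(G)$, we get $0<t\le v_1/(h-v_0)$ and
$\xi(G)\ge-\nu t$. Lemma \ref{lem:lambda} now gives the first inequality.

For the second, we may assume $h'+v_0>0$. The canonical map
\[
E\to\Hom(E,\mcO_X[1])^\vee\otimes\mcO_X[1]
\]
is surjective, since $\mcO_X[1]$ is simple. Its kernel $E'$ has rank
$h'+v_0$, and the same $v_1$ and $v_2$ as $E$. Let $G$ be the quotient of
$E'$ given by Lemma \ref{lem:extract}(1), so that $t:=\mu(G)$ satisfies
$0<t\le v_1/(h'+v_0)$. Applying \eqref{eq:sub} to $\ker(E'\to G)$, we get
$\xi(G)\ge\nu t$. Lemma \ref{lem:lambda} gives the second inequality.

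Both $E$ and $\mcO_X[1]$ lie in the heart $\Coh^0(X)$. Together with
Serre duality, this shows that $\Hom(\mcO_X,E[i])=0$ unless
$-1\le i\le2$, and that $\hom(\mcO_X,E[2])=h'$. Thus $\chi(E)\le h+h'$.
Next, $\td_2(X)$ is a multiple of $H^2$, and
$\chi(\mcO_X(1))=\sum_{j=0}^{d-1}\chi(\mcO_{\bP^3}(1-jk))=4$. So
Riemann--Roch and \eqref{eq:homs} give
\[
dv_3+\left(4-\frac d6\right)v_1=\chi(E)
\le\bigl(\lambda(\nu)+\lambda(-\nu)\bigr)v_1 .
\]
If $|\nu|<\frac12$, the right hand side is $3v_1$, and so $v_3<0$. If
$|\nu|=\frac12$, it is $4v_1$, and so $6v_1v_3\le v_1^2=4v_2^2$. In both
cases $Q_{0,0}(E)=4v_2^2-6v_1v_3\ge0$.
\end{proof}

\subsection{Reduction to the origin}
We need two expressions for $Q_{\alpha,\beta}$, both obtained by
expanding the definition. The first is
\begin{equation}\label{eq:affine}
Q_{\alpha,\beta}=2\alpha\Delta+\beta(6v_0v_3-2v_1v_2)+4v_2^2-6v_1v_3,
\end{equation}
which is affine in $(\beta,\alpha)$. The second, valid when
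$v_1^\beta>0$, is
\begin{equation}\label{eq:additive}
Q_{\alpha,\beta}/v_1^\beta=(2\alpha-\beta^2)v_1^\beta
+4(\nu_{\beta,\alpha}-\beta)v_2^\beta-6v_3^\beta .
\end{equation}
It shows that $Q_{\alpha,\beta}/v_1^\beta$ is additive on objects of a
fixed finite slope $\nu_{\beta,\alpha}$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The region $\Pi$ defined by \eqref{eq:region} is the interior of the
convex hull of the points $(\beta,\alpha)=(n,n^2/2)$, $n\in\bZ$. Suppose
that some object $E$ is semistable at a point of $\Pi$ where
$Q_{\alpha,\beta}(E)<0$. By (T1), we can choose such an $E$ with
$\Delta(E)$ minimal. The set
\[
N:=\{(\beta,\alpha):\alpha\ge\beta^2/2,\ Q_{\alpha,\beta}(E)<0\}
\]
is convex by \eqref{eq:affine}. By (T1) and the definition of
$Q_{\alpha,\beta}$, the function $v_1^\beta(E)$ has no zero on $N$, so it
is positive there. Moreover, $E$ is semistable at every point of
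$N\cap\Pi$. Otherwise (T2) and \eqref{eq:additive} would give a
counterexample with smaller $\Delta$.

Put $r:=v_0(E)$, and for $n\in\bZ$ put
\[
a_n:=v_1^n(E),\qquad b_n:=v_2^n(E),\qquad Q_n:=Q_{n^2/2,\,n}(E).
\]
If $Q_n<0$, then $(n,n^2/2+\epsilon)\in N\cap\Pi$ for all small
$\epsilon>0$. Proposition \ref{prop:origin}, applied to $E(-n)$,
therefore shows that
\begin{equation}\label{eq:vertex}
Q_n<0\quad\Longrightarrow\quad2|b_n|>a_n>0 .
\end{equation}
We also have the identities
\begin{equation}\label{eq:rec}
\begin{gathered}
a_{n+1}=a_n-r,\qquad 2b_{n+1}+a_{n+1}=2b_n-a_n,\\
a_nQ_{n+1}=a_{n+1}Q_n+(a_n-2b_n)\Delta(E).
\end{gathered}
\end{equation}
For the last one, twist to $n=0$ and use \eqref{eq:affine}.

The affine function $Q_{\alpha,\beta}(E)$ is negative somewhere on $\Pi$,
so $Q_n<0$ for some $n$. The rest of the argument is numerical. Changing
the signs of $v_0$ and $v_2$ replaces $(r,a_n,b_n,Q_n)$ by
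$(-r,a_{-n},-b_{-n},Q_{-n})$, and preserves $\Delta$, \eqref{eq:vertex}
and \eqref{eq:rec}. Hence we may assume $2b_n>a_n>0$.

Then $a_{n+1}>0$. This is clear if $r\le0$, and if $r>0$ it follows from
$a_n^2\ge2rb_n>ra_n$. Now \eqref{eq:rec} gives $Q_{n+1}<0$ and
$2b_{n+1}>-a_{n+1}$, so $2b_{n+1}>a_{n+1}$ by \eqref{eq:vertex}. By
induction, $2b_m>a_m>0$ for all $m\ge n$. But $a_m\in\frac1d\bZ$, so
\[
b_{m+1}=b_m-\tfrac12(a_m+a_{m+1})\le b_m-\tfrac1d
\]
for all $m\ge n$. This contradicts the positivity of the $b_m$.
\end{proof}

\begin{rmk}\label{rmk:Gamma}
For $\Gamma=\gamma H^2$, the form $Q^\Gamma_{\alpha,\beta}$ of
\cite[Theorem 1.2]{Kos} is given by
\[
Q^\Gamma_{\alpha,\beta}/d^2=Q_{\alpha,\beta}
+3\gamma\bigl((2\alpha-\beta^2)v_0^2+(v_1^\beta)^2+\Delta\bigr).
\]
By (T1), Theorem \ref{thm:main2} implies $Q^\Gamma_{\alpha,\beta}(E)\ge0$
for every $\gamma\ge0$.
\end{rmk}

\section{Construction of Bridgeland stability conditions}\label{sec:stab}

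The passage from Theorem \ref{thm:main2} to stability conditions is due
to Bayer, Macr\`i and Stellari, and we only record its outcome. For
$\alpha>0$ and $\beta\in\bR$, let $\mcA^{\beta,\alpha}$ be the tilt of
$\Coh^\beta(X)$ at the value $0$ of the slope function
$\nu_{\beta,(\alpha^2+\beta^2)/2}-\beta$. For $a,b\in\bR$, put
\[
Z^{a,b}_{\beta,\alpha}:=-\ch_3^\beta+bH\ch_2^\beta+aH^2\ch_1^\beta
+i\left(H\ch_2^\beta-\tfrac12\alpha^2H^3\ch_0^\beta\right).
\]
Let $\Stab(X)$ be the space of stability conditions with respect to the
lattice of vectors $(v_0,v_1,v_2,v_3)$.

\begin{cor}\label{cor:stab}
On a double or triple cover CY3, the pairs
$(Z^{a,b}_{\beta,\alpha},\mcA^{\beta,\alpha})$ with
\[
\alpha>0,\qquad
\alpha^2+\left(\beta-\lfloor\beta\rfloor-\tfrac12\right)^2>\tfrac14,
\qquad a>\tfrac16\alpha^2+\tfrac12|b|\alpha
\]
form a continuous family of stability conditions. The
$\widetilde{\GL^+}(2,\bR)$-orbit of this family is open in $\Stab(X)$.
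\end{cor}

\begin{proof}
By \cite[Theorem 8.2, Proposition 8.10]{BMS}, these conclusions hold for
$a>\frac16\alpha^2+\frac12|b|\alpha$, provided that
$Q_{\alpha',\beta}\ge0$ on $\nu_{\beta,\alpha'}$-semistable objects,
where $\alpha':=(\alpha^2+\beta^2)/2$. The proofs there are local in
$(\alpha,\beta)$, so they apply over any open set on which this
inequality is known; they are used in the same way for
\cite[Theorem 1.3]{Li19}. Our condition on $(\alpha,\beta)$ says exactly
that $(\beta,\alpha')$ satisfies \eqref{eq:region}, so the required
inequality is Theorem \ref{thm:main2}.
\end{proof}

The family of \cite[Theorem 1.3]{Kos} is the open subfamily on which $a$
exceeds the above bound by more than $1/3$ for $X_8$, or by more than
$2/9$ for $X_6$.

\end{document}
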